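# Closed-form NNLO leptonic box corrections to muon-electron scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

The MUonE experiment plans to obtain the leading hadronic contribution to the muon $g-2$ from elastic muon-electron scattering, which must be predicted at the 10 ppm level. Among the virtual NNLO corrections with a closed lepton loop, the box diagrams have been available with complete mass dependence only as numerical integrals. We evaluate them in closed form, in terms of generalised polylogarithms of weight at most three, for arbitrary masses of the electron, the muon and the loop lepton. We also show that the boxes remain polylogarithmic when any number of electron and muon loops is inserted in one photon, and we extract the power correction linear in the electron mass.

## 1 Introduction

The muon anomaly $a_\mu=(g-2)_\mu/2$ has been measured to 127 ppb [1]. Its Standard Model prediction is several times less precise. The limiting ingredient is the leading hadronic term $a_\mu^{\rm HLO}$, whose dispersive and lattice determinations have not been reconciled [2].

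A third route to $a_\mu^{\rm HLO}$ is to measure the running of $\alpha$ at space-like momentum transfer [3]. MUonE intends to do this in $\mu e$ scattering [4], and needs the differential cross section to about 10 ppm [5]. The NLO corrections are known with exact masses [6]. The NNLO photonic corrections were first obtained with an approximation for the double boxes [7], and later with the exact muon mass and the electron mass at leading power [8, 9]. Three-loop calculations with a massless electron have begun [10, 11].

The NNLO corrections with a closed lepton loop were computed with all masses in refs. [12, 13]. The vertex diagrams were obtained analytically there, and again in refs. [14, 15]. The boxes were integrated numerically with a dispersion relation, as in the hadronic case [16]. They can also be integrated numerically over space-like momenta [17].

Closed forms for such boxes exist when masses coincide or are small. They cover Bhabha scattering with an electron loop [18], Bhabha scattering with a heavy loop and a negligible electron mass [19], $\mu e$ scattering with a massless electron [8], and box integrals with a light fermion bubble [20]. To our knowledge there is none for two different external masses and a massive loop.

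Here we give this closed form, for three arbitrary masses. Three masses bring three square roots, which cannot be rationalised together. The box, however, splits into a muon-line and an electron-line integral, and each contains only two of the roots.

We build on Fael's work [17]. The scalar kernels in section 3 are equivalent to his, and the infrared subtraction is the one he used. What is new is the reduction of the full correction to the line integrals of eq. (20), their analytic evaluation in section 4, and the consequences in section 5.

## 2 Box-like double virtual corrections with a dressed photon

We consider $\mu(p_1)\,e(p_2)\to\mu(p_3)\,e(p_4)$, with masses $m_1=m_\mu$ and $m_2=m_e$ treated as arbitrary positive numbers. Let $q=p_1-p_3$, $t=q^2=-T<0$, and

$$
\begin{gathered}
S=s-m_1^2-m_2^2,\qquad U=u-m_1^2-m_2^2,\qquad \zeta_i=S+2m_i^2,\\
\lambda=S^2-4m_1^2m_2^2,\qquad W=\lambda/s,\qquad
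\mathcal B=\tfrac12(S^2+U^2)+t\,(m_1^2+m_2^2).
\end{gathered}\tag{1}
$$

The spin-summed squared Born amplitude is $256\pi^2\alpha^2\mathcal B/t^2$.

A vacuum polarisation insertion multiplies the propagator of a photon of virtuality $k^2=-Q^2$ by

$$
f(Q^2)=\int_{z_0}^\infty \mathrm dz\,\varrho(z)\,\frac{Q^2}{Q^2+z},\qquad z_0>0 .\tag{2}
$$

Longitudinal terms drop out by gauge invariance. For a lepton of mass $m_\ell$ one has $z_0=4m_\ell^2$ and

$$\varrho=\frac{\alpha}{3\pi z}\Big(1+\frac{2m_\ell^2}{z}\Big)\sqrt{1-\frac{4m_\ell^2}{z}} .$$

Sections 2 and 3 require only that $|\varrho|\ln z/z$ be integrable, so they also cover hadronic and multi-loop insertions.

The direct and crossed boxes, with the insertion in either photon, contribute $\delta_{\rm box}\,\mathrm d\sigma_{\rm LO}$ to the cross section, where

$$
\delta_{\rm box}=\pm\frac{\alpha\,t}{\pi\mathcal B}\,\mathrm{Re}\,[I(s)-I(u)],\qquad
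I(s)=\int_k\frac{f\,\mathcal N}{d\,d'D_1D_2},\qquad \int_k\equiv\int\frac{\mathrm d^4k}{i\pi^2}.\tag{3}
$$

The upper sign refers to $\mu^-e^-$, and $I(u)$ follows from $s\to u$ at fixed $t$. The denominators are $d=k^2$, $d'=(k-q)^2$ and $D_i=k_i^2-m_i^2$, with $k_1=p_1-k$ and $k_2=p_2+k$. The undressed photon has an infinitesimal mass $m_\gamma$.

The numerator is $\mathcal N=L_1^{\nu\mu\rho}L_{2,\nu\mu\rho}$, with

$$L_i^{\nu\mu\rho}=\tfrac14\mathrm{Tr}\big[(\hat p_{i+2}+m_i)\gamma^\nu(\hat k_i+m_i)\gamma^\mu(\hat p_i+m_i)\gamma^\rho\big].$$

To contract the traces, let $K_i=(p_i+p_{i+2})/2$, $K_{12}=K_1\cdot K_2=S/2+t/4$, and let $i'$ denote the other line. The scalar products are

$$
\begin{gathered}
k_i\cdot K_i=m_i^2-\sigma_i,\qquad k_{i'}\cdot K_i=\tfrac S2+\sigma_i,\qquad k_2\cdot q=-k_1\cdot q=j,\qquad k_1\cdot k_2=Z,\\
\sigma_i=\tfrac14(d+d')-\tfrac12D_i,\qquad j=\tfrac12(d-d'),\qquad Z=\tfrac12(S-D_1-D_2).
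\end{gathered}\tag{4}
$$

Let $\perp$ denote the projection orthogonal to $q$, and set $V_i^{\mu\rho}=2K_i^\mu K_i^\rho+\frac t2g_\perp^{\mu\rho}$, so that $V_1\cdot V_2=\mathcal B$. The parts of $L_i$ symmetric and antisymmetric in $\nu\mu$ are

$$
\begin{aligned}
L_i^{+}&=k_i^\nu V_i^{\mu\rho}+k_i^\mu V_i^{\nu\rho}-g^{\nu\mu}\big[(k_i\cdot V_i)^\rho-2m_i^2K_i^\rho\big],\\
L_i^{-}&=(-1)^i\,q^{\nu}\big(\sigma_i g_\perp^{\mu\rho}+K_i^{\mu}k_{i\perp}^\rho\big)+j\,K_i^{\nu}g_\perp^{\mu\rho}-(\nu\leftrightarrow\mu).
\end{aligned}\tag{5}
$$

Their contractions are

$$
\begin{aligned}
L_1^+\cdot L_2^+={}&\big(2\mathcal B+\tfrac{t^2}2\big)Z+\tfrac t2j^2-2t\sum_i\sigma_i\big(\tfrac S2+\sigma_i\big)\\
&+8K_{12}\big[(\tfrac S2+\sigma_1)(\tfrac S2+\sigma_2)+m_1^2\sigma_2+m_2^2\sigma_1\big],\\
L_1^-\cdot L_2^-={}&-2t\big[\sigma_1\sigma_2+m_1^2\sigma_2+m_2^2\sigma_1+K_{12}Z\big]+2K_{12}\,j^2 .
\end{aligned}\tag{6}
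$$

Adding them gives

$$
\begin{aligned}
\mathcal N={}&S\big[2S^2+s(t+d+d')+\tfrac12(t^2+d^2+d'^2)\big]-t\,d\,d'+SD_1D_2\\
&-\sum_iD_{i'}\big[\mathcal B+S\zeta_i-\tfrac12tS+\tfrac12(S-t)(d+d')+\tfrac12tD_{i'}\big].
\end{aligned}\tag{7}
$$

At $k=0$ this is the eikonal value $2S\mathcal B$. On the cut $D_1=D_2=0$ it is symmetric in $t,d,d'$, as it must be.

After cancelling denominators, only triangles with a numerator linear in $k$ need further reduction. Projecting $k$ on the two external momenta of each triangle gives

$$
\begin{aligned}
d'&\to d+t+\frac t\lambda\,(2sd-\zeta_2D_1-\zeta_1D_2)&&\text{over }D_1D_2,\\
D_{i'}&\to\tfrac12(1+\phi_i)(d+d'-t)-\phi_iD_i&&\text{over }d'D_i,
\end{aligned}\tag{8}
$$

with $\phi_i=(2S+t)/(4m_i^2-t)$. Under an integral weighted by a function of $d$, we therefore have

$$
\frac{\mathcal N}{d'D_1D_2}\to\frac{n(d)}{d'D_1D_2}+\frac{g(d)}{D_1D_2}-\sum_i\Big[\frac{h_i(d)}{d'D_i}+\frac{v_i}{D_i}\Big]+\frac{v_0}{d'} .\tag{9}
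$$

The coefficients are

$$
\begin{aligned}
n(d)&=S\big(S^2+\mathcal B+sd+\tfrac12d^2\big),\\
g(d)&=S\big(s+\tfrac t2\big)+\big(g_*-\tfrac S2\big)d,& g_*&=S-t+St/W,\\
h_i(d)&=h_i^0+h_i^1d,& h_i^1&=\tfrac14(2S-t+t\phi_i),\\
h_i^0&=\mathcal B+S\zeta_i-\tfrac12t^2-t\,h_i^1,\\
v_i&=h_i^1+\frac{St\,\zeta_i}{2\lambda},& v_0&=S+\tfrac t2(\phi_1+\phi_2).
\end{aligned}\tag{10}
$$

They obey $n(t)=2S\mathcal B$ and the condition of ultraviolet finiteness,

$$
g_*-\sum_i(h_i^1+v_i)+v_0=0.\tag{11}
$$

## 3 Separation of the two lepton lines

### 3.1 Space-like kernels

For each line we set $Q=2m_i\sinh a_i$ and $\xi_i=1-e^{-2a_i}$. We write $a_{iT}$ for $a_i$ at $Q^2=T$, and define $\Lambda_i=\sqrt{T(T+4m_i^2)}$ and $\theta=\theta(T-Q^2)$.

Let $F(d)$ be a sum of simple poles $1/(d-z)$ with $z>0$. In the third line below we also require $F=O(d^{-2})$. Then

$$
\begin{aligned}
\int_k\frac F{D_1D_2}&=\int_0^\infty\!\mathrm dQ^2\,F(-Q^2)\,\kappa,\\
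\int_k\frac F{d'D_i}&=\int_0^\infty\!\mathrm dQ^2\,F(-Q^2)\,\tau_i,\\
\int_k\frac F{D_i}&=-\!\int_0^\infty\!\mathrm dQ^2\,F(-Q^2)\,\xi_i,\qquad
\int_k\frac F{d'}=-\!\int_0^\infty\!\mathrm dQ^2\,F(-Q^2)\min\Big(1,\frac{Q^2}T\Big),\\
\int_k\frac F{d'D_1D_2}&=F(t)\,C_{\rm IR}+\int_0^\infty\!\mathrm dQ^2\,(\kappa-\omega\theta)\,\frac{F(t)-F(-Q^2)}{Q^2-T}.
\end{aligned}\tag{12}
$$

We now derive these relations, together with $\kappa$, $\tau_i$, $\omega$ and $C_{\rm IR}$.

**The $s$-channel triangle.** Combine $D_1$ and $D_2$ into $(k^2-2k\cdot p_y)^2$, with $p_y=yp_1-(1-y)p_2$. Then $2p_y\cdot q=t$ and

$$M_y^2\equiv p_y^2=ym_1^2+(1-y)m_2^2-y(1-y)s .$$

We start below threshold, where $M_y^2>0$. A second Feynman parameter $\xi$ gives the denominator $\Delta=\xi^2M_y^2+(1-\xi)z$. With $Q^2=M_y^2\xi^2/(1-\xi)$, the triangle at fixed $y$ is

$$
J_y(z)=-\int_0^1\frac{\xi\,\mathrm d\xi}{\Delta}=-\int_0^\infty\frac{\mathrm dQ^2}{Q^2+z}\,\frac1{2M_y^2}\Big(1-\frac Q{\sqrt{Q^2+4M_y^2}}\Big).\tag{13}
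$$

The kernel $\kappa$ is the $y$ integral of the factor multiplying $-1/(Q^2+z)$. Hence

$$\frac{\partial\kappa}{\partial Q^2}=-\frac1Q\int_0^1\frac{\mathrm dy}{(Q^2+4M_y^2)^{3/2}} .$$

Since $(\partial_yM_y^2)^2=\lambda+4sM_y^2$, this integrand is a total derivative:

$$\partial_y\frac{\partial_yM_y^2}{\sqrt{Q^2+4M_y^2}}=\frac{2(sQ^2-\lambda)}{(Q^2+4M_y^2)^{3/2}} .$$

At the end points $\partial_yM_y^2$ equals $\zeta_1$ and $-\zeta_2$. Thus

$$
\mathrm d\kappa=-\sum_i\frac{\zeta_i\,\mathrm da_i}{sQ^2-\lambda},\qquad \kappa(\infty)=0.\tag{14}
$$

Each term contains the square root of one line only. For $\mathrm{Im}\,s>0$ we have $\mathrm{Im}\,M_y^2<0$ when $0<y<1$. Eqs. (13) and (14) therefore continue to the physical region with $s\to s+i0$.

**The box.** At fixed $y$ it equals

$$\int_0^1\xi\,\mathrm d\xi\int_0^\infty \mathrm d\eta\,\big[\Delta+\eta(1-\xi)(z+T)+\eta(1+\eta)m_\gamma^2\big]^{-2}.$$

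Split the range at $1-\xi=\varepsilon$, and take $m_\gamma\to0$ before $\varepsilon\to0$. For $1-\xi>\varepsilon$ the photon mass can be dropped. The identity

$$\frac{\xi}{(1-\xi)\Delta}=-\frac\xi\Delta+\frac1{M_y^{2}}\,\partial_\xi\ln\frac{\Delta}{1-\xi}$$

then gives $\big[J_y+M_y^{-2}\ln\frac{M_y^2}{\varepsilon z}\big]/(z+T)$.

For $1-\xi<\varepsilon$ the bracket becomes $M_y^2+\eta(1-\xi)(z+T)+\eta^2m_\gamma^2$. This range gives $M_y^{-2}\ln\frac{\varepsilon(z+T)}{M_ym_\gamma}\big/(z+T)$. Adding the two and integrating over $y$,

$$
\begin{gathered}
\int_k\frac1{(d-z)\,d'D_1D_2}=\frac{\int_0^1\mathrm dy\,J_y(z)-C_{\rm IR}+\omega\ln(1+T/z)}{z+T},\\
\omega=\int_0^1\frac{\mathrm dy}{M_y^2}=-\frac2{\sqrt\lambda}\ln\Big(-\frac{S+\sqrt\lambda}{2m_1m_2}-i0\Big),\qquad
C_{\rm IR}=-\int_0^1\frac{\mathrm dy}{2M_y^2}\ln\frac{M_y^2}{m_\gamma^2}.
\end{gathered}\tag{15}
$$

Here $C_{\rm IR}$ is the usual infrared-divergent triangle. Dilogarithmic forms of it and of this one-loop box are given in ref. [21].

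Writing $\ln(1+T/z)=\int_0^T\mathrm dQ^2/(Q^2+z)$ turns eq. (15) into the last line of eq. (12). That line also holds for constant $F$, as the shift $k\to q-k$ shows.

**The $t$-channel triangles.** The same parameters, with $M_y\to m_i$, give

$$\int_k\frac1{(d-z)\,d'D_i}=-\int_0^1\!\mathrm d\xi\int_0^\infty\!\frac{\mathrm d\eta}{(1+\eta)\,[\Delta+\eta(1-\xi)(z+T)]}=-\int_0^\infty\frac{2\,\mathrm da_i}{Q^2-T}\ln\frac{z+Q^2}{z+T}.$$

We write the logarithm as $\int_T^{Q^2}\mathrm dQ'^2/(z+Q'^2)$ and exchange the integrations. The result, with a principal value in the differential, is

$$
\begin{aligned}
\tau_i&=\frac1{\Lambda_i}\Big[\ln\Big|\frac{\sinh(a_i+a_{iT})}{\sinh(a_i-a_{iT})}\Big|-2a_{iT}(1-\theta)\Big],\\
\mathrm d\tau_i&=-\frac{2\,\mathrm da_i}{Q^2-T}-\frac{2a_{iT}}{\Lambda_i}\,\delta(Q^2-T)\,\mathrm dQ^2 .
\end{aligned}\tag{16}
$$

**The bubbles.** The $z$ dependence of the massive bubble is $-\int_0^1\mathrm d\xi\,\ln(Q^2+z)$, with $\xi=\xi_i$. One integration by parts gives its entry in eq. (12). The massless entry is the four-dimensional angular average of $1/d'$.

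### 3.2 Reduction to line integrals

Take first $f/d=1/(d-z)-1/(d-z')$. Every term of eq. (9) is then ultraviolet convergent, and eq. (12) applies to it. Partial fractions in $Q^2$ give

$$
\begin{aligned}
I(s)={}&\frac{2S\mathcal B}t f(T)\,C_{\rm IR}+\int_0^\infty\!\mathrm dQ^2\bigg\{-\frac{2S\mathcal B}t(\kappa-\omega\theta)\frac{f-f(T)}{Q^2-T}
-\omega\theta f\Big[\frac S2+\frac{S(S^2+\mathcal B)}{tQ^2}\Big]\\
&+f\kappa\Big[g_*+\frac{2S^3}{tQ^2}\Big]+\frac f{Q^2}\Big[\sum_i\big(h_i(-Q^2)\,\tau_i-v_i\xi_i\big)+v_0\min\Big(1,\frac{Q^2}T\Big)\Big]\bigg\}.
\end{aligned}\tag{17}
$$

At large $Q^2$ we have $\kappa,\tau_i=Q^{-2}+O(Q^{-4})$ and $\xi_i=1+O(Q^{-2})$. By eq. (11), the coefficient of $f$ is then $O(Q^{-4})$. The contribution of $z'$ thus vanishes on both sides as $z'\to\infty$; on the left this follows from the ultraviolet convergence of the box. Integrating over $z$ with the weight $\varrho$ establishes eq. (17) for every $f$ of the form (2).

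Next we define three primitives,

$$
\bar f=\frac1{Q^2}\int_0^{Q^2}\!\!\mathrm dQ'^2 f,\qquad
P=\int_0^{Q^2}\!\frac{\mathrm dQ'^2}{Q'^2}f,\qquad
P_T=\int_0^{Q^2}\!\!\mathrm dQ'^2\,\frac{f-f(T)}{Q'^2-T},\tag{18}
$$

and the line integrals

$$
\begin{aligned}
\mathcal S[F]&=\sum_i\zeta_i\int_0^\infty\frac{F\,\mathrm da_i}{sQ^2-\lambda},\\
\mathcal T_i[F]&=2\,\mathrm{PV}\!\!\int_0^\infty\frac{F\,\mathrm da_i}{Q^2-T}+\frac{2a_{iT}}{\Lambda_i}F(T),\\
N_i&=\int_0^\infty\bar f\,(1-\coth a_i)\,\mathrm da_i .
\end{aligned}\tag{19}
$$

We integrate eq. (17) by parts using eqs. (14) and (16). The convergent terms give $\mathcal S[P_T]$, $\mathcal S[P]$ and $\mathcal T_i[P]$ at once.

For the others we introduce a cutoff $Q_c^2$. We use $\mathrm d(\xi_i/Q^2)=-2\,\mathrm da_i/Q^2$ and $\mathrm dQ^2/Q^2=2\coth a_i\,\mathrm da_i$. The primitive of $\bar f/Q^2$ is $P-\bar f$. Up to terms that vanish as $Q_c\to\infty$,

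$$
\begin{aligned}
\int\!\mathrm dQ^2 f\kappa&=P(Q_c^2)+W\mathcal S[\bar f]+\sum_i\frac{\zeta_i}sN_i,\\
\int\!\mathrm dQ^2 f\tau_i&=P(Q_c^2)+T\,\mathcal T_i[\bar f]+2N_i,\\
\int\!\frac{\mathrm dQ^2}{Q^2} f\xi_i&=P(Q_c^2)+2N_i,\\
\int\!\frac{\mathrm dQ^2}{Q^2}f\min\Big(1,\frac{Q^2}T\Big)&=P(Q_c^2)-P(T)+\bar f(T).
\end{aligned}
$$

The cutoff cancels by eq. (11), and we obtain

$$
\boxed{\begin{aligned}
I(s)={}&\frac{2S\mathcal B}t\Big[f(T)\,C_{\rm IR}+\omega P_T(T)-\mathcal S[P_T]\Big]+\frac{2S^3}t\,\mathcal S[P]+g_*W\,\mathcal S[\bar f]\\
&-\omega S\Big[\frac{S^2+\mathcal B}t\,P(T)+\frac T2\,\bar f(T)\Big]-v_0\big[P(T)-\bar f(T)\big]\\
&+\sum_{i=1,2}\Big(h_i^0\,\mathcal T_i[P]+t\,h_i^1\,\mathcal T_i[\bar f]+\Big[\frac{(S-t)\zeta_i}s-4h_i^1\Big]N_i\Big).
\end{aligned}}\tag{20}
$$

The apparent pole at $s=0$, which is $u=0$ in the crossed box, is removable because eq. (17) is regular there.

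Two further checks test the mass dependence of eq. (17).

- Above threshold, $\mathrm{Im}(\kappa-\omega\theta)=(\pi/\sqrt\lambda)\,\mathrm{sgn}(Q^2-T)$ for $Q^2<W$. This reproduces the two-particle cut, in which the azimuthal average of $1/d'$ is $-1/|Q^2-T|$.
- In $I(s)-I(u)$, the coefficient of $f$ at large $Q^2$ is $\frac32(S^2-U^2)/Q^4$. All poles in $\lambda$, $t$ and $4m_i^2-t$ cancel in it. The same value follows directly from the leading large-$k$ numerator of the two boxes, $-3k^2\,\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5$.

## 4 NNLO leptonic box corrections in terms of generalised polylogarithms

We now insert one lepton loop and measure $f$ and $I$ in units of $\alpha/(3\pi)$. Let $Q=2m_\ell\sinh b$ and $\chi=b\coth b-1$, and write $b_T$ for $b$ at $Q^2=T$. The one-loop function and its primitives are

$$
\begin{aligned}
f&=\tfrac13+\Big(2-\frac{4m_\ell^2}{Q^2}\Big)\chi,\\
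\bar f&=-\tfrac23+\Big(2+\frac{8m_\ell^2}{Q^2}\Big)\chi,\\
P&=2b^2-\tfrac29-\Big(\frac{10}3-\frac{8m_\ell^2}{3Q^2}\Big)\chi,\\
P_T&=2b^2-\frac{8m_\ell^2}T\chi+\Big(2-\frac{4m_\ell^2}T\Big)\coth b_T\;\Theta .
\end{aligned}\tag{21}
$$

Here

$$
\begin{gathered}
\Theta=H(b-b_T)-H(b+b_T)+2H(b_T),\\
H(y)=\int_0^y y'\coth y'\,\mathrm dy'=\frac{y^2}2+y\ln(1-e^{-2y})-\frac12\mathrm{Li}_2(e^{-2y})+\frac{\pi^2}{12}\quad(y>0),
\end{gathered}\tag{22}
$$

and $H$ is odd. All four functions vanish at $Q=0$. The primitives are verified by differentiation, using

$$\chi\,\frac{\mathrm dQ^2}{Q^2}=\mathrm d(b^2-2\chi),\qquad \frac{\chi-\chi(T)}{Q^2-T}\,\mathrm dQ^2=\mathrm d(b^2)+\coth b_T\,\mathrm d\Theta .$$

### 4.1 Rationalisation

Fix a line and drop its index. With $r=m_\ell/m$ and $c=(r-1)/(r+1)$, the constraint $\sinh a=r\sinh b$ is solved for $0<x<1$ by

$$
\begin{gathered}
a=\mathrm{artanh}\,x+\mathrm{artanh}\,cx,\qquad b=\mathrm{artanh}\,x-\mathrm{artanh}\,cx,\\
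Q^2=\frac{4m^2(1+c)^2x^2}{(1-x^2)(1-c^2x^2)},\qquad
\coth a=\frac{1+cx^2}{(1+c)x},\qquad \coth b=\frac{1-cx^2}{(1-c)x}.
\end{gathered}\tag{23}
$$

The equation $Q^2=Y$ has the roots $\pm w$ and $\pm\bar w$, where

$$
w=\frac{m+m_\ell}{m_\ell\beta+m\beta_\ell},\qquad \bar w=\frac1{cw},\qquad
\beta^2=1+\frac{4m^2}Y,\qquad \beta_\ell^2=1+\frac{4m_\ell^2}Y .\tag{24}
$$

The pair $(\coth a,\coth b)$ equals $(\beta,\beta_\ell)$ at $x=w$ and $(\beta,-\beta_\ell)$ at $x=\bar w$. We need two cases:

- $w_T$, for $Y=T$, with $\beta$ and $\beta_\ell$ positive;
- $w_W$, for $Y=W$, with $\beta=\zeta_i/\sqrt\lambda$ and either sign of $\beta_\ell$.

With $\langle y\rangle=\mathrm dx/(x-y)$, define the one-forms

$$
\begin{aligned}
\mathsf A_w&=\tfrac12\big(\langle-w\rangle-\langle w\rangle+\langle-\bar w\rangle-\langle\bar w\rangle\big),&
\mathsf B_w&=\tfrac12\big(\langle-w\rangle-\langle w\rangle-\langle-\bar w\rangle+\langle\bar w\rangle\big),\\
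\mathsf C_w&=\tfrac12\big(\langle-w\rangle+\langle w\rangle-\langle-\bar w\rangle-\langle\bar w\rangle\big),&
\mathsf E_w&=\tfrac12\big(\langle-w\rangle+\langle w\rangle+\langle-\bar w\rangle+\langle\bar w\rangle\big).
\end{aligned}\tag{25}
$$

If $m_\ell=m$, then $c=0$ and the letters $\pm\bar w$ are omitted. We have $\mathrm da=\mathsf A_1$, $\mathrm db=\mathsf B_1$, and

$$
\begin{gathered}
\frac{\mathrm da}{Q^2-Y}=-\frac{\mathsf A_w}{Y\beta},\qquad
\coth b\;\mathsf A_w=r\beta\,\langle0\rangle-\beta_\ell\,\mathsf C_w,\\
\mathrm d\ln\frac{\sinh(b-b_T)}{\sinh(b+b_T)}=-2\mathsf B_{w_T},\qquad
\mathrm d\ln(Q^2-T)=2(\mathsf E_{w_T}-\mathsf E_1).
\end{gathered}\tag{26}
$$

In each identity, both sides are rational one-forms with only simple poles and the same residues. The second line implies

$$\mathrm d\Theta=-2b\,\mathsf B_{w_T}-2b_T(\mathsf E_{w_T}-\mathsf E_1).$$

### 4.2 The result

Write $\{F\}_w=\int_0^1F\,\mathsf A_w$. By the first identity in eq. (26),

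$$
\mathcal S[F]=-\frac1{\sqrt\lambda}\sum_{\rm lines}\{F\}_{w_W},\qquad
\mathcal T_i[F]=\frac2{\Lambda_i}\Big(a_{iT}F(T)-\mathrm{Re}\,\{F\}_{w_T}\Big).\tag{27}
$$

The primitives in eq. (21) are linear combinations of $1$, $b^2$, $\chi$, $\chi/Q^2$ and $\Theta$. Only five integrals are therefore needed.

We use the generalised polylogarithms (GPLs) $G(y_1,\dots,y_n;x)=\int_0^x\langle y_1\rangle\,G(y_2,\dots,y_n;\,\cdot\,)$ [22]. We set $[\langle y_1\rangle,\dots,\langle y_n\rangle]=G(y_1,\dots,y_n;1)$ and extend this bracket linearly in each entry. Eq. (26) then gives

$$
\boxed{\begin{aligned}
\{1\}_w&=[\mathsf A_w],\\
\{b^2\}_w&=2\,[\mathsf A_w,\mathsf B_1,\mathsf B_1],\\
\{\chi\}_w&=r\beta\,\mathcal L-\beta_\ell\,[\mathsf C_w,\mathsf B_1]-[\mathsf A_w],\\
\{\chi/Q^2\}_w&=\{\chi\}_w/Y+\beta\,\mathcal V,\\
\{\Theta\}_w&=-2\,[\mathsf A_w,\mathsf B_{w_T},\mathsf B_1]-2b_T\,[\mathsf A_w,\mathsf E_{w_T}-\mathsf E_1].
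\end{aligned}}\tag{28}
$$

The fourth line follows from partial fractions in $Q^2$. The two constants are

$$
\begin{aligned}
\mathcal L&=\int_0^1b\,\frac{\mathrm dx}x=\frac{\pi^2}8-\frac{\mathrm{Li}_2(c)-\mathrm{Li}_2(-c)}2,\\
\mathcal V&=\int_0^\infty\frac{\chi\,\mathrm da}{Q^2}=\frac{1+\ln r-(r-1/r)\,\mathcal L}{8m^2}.
\end{aligned}\tag{29}
$$

To obtain $\mathcal V$, note that

$$\frac{\chi\,\mathrm da}{Q^2}=\frac{\mathrm dx}{4m^2(1+c)}\Big[\frac b{1-c}\Big(\frac1{x^3}-\frac{2c}x+c^2x\Big)-\frac1{x^2}+c\Big].$$

The term in $b/x$ gives $\mathcal L$. The remaining terms in $b$ become rational after one integration by parts, with the primitive $-(1-x^2)(1+c^2x^2)/(2x^2)$.

It remains to compute $N$. The second identity in eq. (26), taken at $w=1$, reads

$$\coth b\,\mathrm da=\mathrm db+r\,\frac{\mathrm dx}x-\mathrm d\ln y,\qquad y=\frac{1+x}{1+cx} .$$

Up to a large cutoff, at which $a=b+\ln r$, it follows that $\int\chi\,\mathrm da=\frac12b^2-a+r\mathcal L-\mathcal M$. Here

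$$\mathcal M=\int b\,\mathrm d\ln y=\frac12\int_1^{1+1/r}\frac{\mathrm dy}y\,\ln\frac{y\,[r-(r-1)y]}{r+1-ry}=\frac{\pi^2}{24}-\frac14\mathrm{Li}_2(1-r^{-2}).$$

At the cutoff, $N=\int\bar f\,\mathrm da-\frac12(P-\bar f)$ and $P-\bar f=2b^2-\frac{16}3b+\frac{52}9$. The terms in $b$ cancel, leaving

$$
\boxed{N=r^2-\frac{26}9+\Big(r^2-\frac83\Big)\ln r+r(3-r^2)\,\mathcal L-\frac{\pi^2}{12}+\frac12\mathrm{Li}_2(1-r^{-2}).}\tag{30}
$$

As a check, for large $r$ one has $\mathcal L=(1+\ln r)/r+(1+3\ln r)/(9r^3)+\dots$. Then $N\to0$, as decoupling requires.

**Eqs. (3), (20), (21) and (27)–(30) give the NNLO leptonic box correction in closed form, in GPLs of weight at most three, for arbitrary $m_e$, $m_\mu$ and $m_\ell$.**

They hold throughout the scattering region. The prescriptions $s+i0$ and $u+i0$ fix the side on which the letters built from $w_W$ pass the integration path. The letter $w_T$ may be displaced to either side, provided this is done consistently. This is because $\mathrm d\Theta$ is regular at $w_T$ and $\mathcal T_i$ takes a real part. GPLs with such prescriptions can be evaluated with standard libraries [23].

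## 5 Higher orders and the small electron mass limit

### 5.1 Chains of lepton loops

Let $f$ be a product of $n$ one-loop functions, each with an electron or a muon loop. We show that $I(s)$ is then a combination, with algebraic coefficients, of GPLs of weight at most $n+2$. For each line the letters belong to

$$\mathbb A=\{0,\ \pm1,\ \pm1/c,\ \pm w_T,\ \pm\bar w_T,\ \pm w_W,\ \pm\bar w_W\}.$$

The product satisfies eq. (2): it is analytic in the cut plane, vanishes at $Q^2=0$ and grows only logarithmically. Eq. (20) therefore applies.

On a given line, choose $m_\ell$ in eq. (23) to be the mass of the other line. Each factor of $f$ is then the first function in eq. (21), written either in $a$ or in $b$.

Let $\mathcal G_n$ be the span of GPLs in $x$ of weight at most $n$ with letters in $\mathbb A$, multiplied by rational functions whose finite poles lie in $\mathbb A$. By eq. (23) and the shuffle product, $f\in\mathcal G_n$.

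Integration maps $\mathcal G_n$ into $\mathcal G_{n+1}$. Indeed, after partial fractions a simple pole raises the weight by one. Multiple poles and polynomial terms are integrated by parts, which reduces the problem to lower weight.

The measures in eqs. (18) and (19) are rational, with their finite poles in $\mathbb A$. The three primitives thus lie in $\mathcal G_{n+1}$, and the line integrals have weight at most $n+2$. Since $\omega$ has weight one and $C_{\rm IR}$ has weight two, the other terms of eq. (20) obey the same bound. This proves the statement and gives a finite algorithm at every order. The same proof covers chains made only of $\tau$ loops.

The two-loop vacuum polarisation [24] can be included too. It is a combination, with rational coefficients, of harmonic polylogarithms of $e^{-2b}$ up to weight three. Because

$$1-e^{-2b}=\frac{2(1-c)x}{(1+x)(1-cx)},\qquad 1+e^{-2b}=\frac{2(1-cx^2)}{(1+x)(1-cx)},$$

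it adds only the letters $\pm c^{-1/2}$. When the loop has the mass of the line, the added letters are $\pm(-c)^{-1/2}$.

Consequently, the three-loop boxes in which one photon carries the full $O(\alpha^2)$ electron and muon vacuum polarisation are GPLs of weight at most five, with exact masses.

### 5.2 The term linear in the electron mass

Consider an electron loop, and let $m_e\to0$ at fixed $s$, $t$ and $m_\mu$. We expand eq. (17) by regions [25].

Up to logarithms, the region $Q\gg m_e$ yields only even powers of $m_e$. So does the electron line for $Q\sim m_e$, where its kernels are expanded in $Q^2/T$ and $Q^2/W$.

Odd powers arise from $a_1=Q/(2m_\mu)+\dots$ on the muon line. By eqs. (14) and (16), the kernels $\kappa$, $\tau_1$ and $\xi_1$ contain the terms $\zeta_1Q/(2m_\mu\lambda)$, $Q/(m_\mu T)$ and $Q/m_\mu$ respectively. Using $\lambda\to S^2$, their contribution to $I(s)$ is

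$$\frac{h_1^0+tv_1-S^3\zeta_1/\lambda}{m_\mu T}\int_0^\infty\!\mathrm dQ^2\,\frac fQ=\frac{\mathcal B+t^2m_\mu^2/S}{m_\mu T}\int_0^\infty\!\mathrm dQ^2\,\frac fQ .$$

We restore the factor $\alpha/(3\pi)$ and set $z=4m_e^2/(1-v^2)$. The analytically regularised moment is

$$\int_0^\infty\!\mathrm dQ^2\,\frac fQ=-\pi\!\int\!\mathrm dz\,\varrho\sqrt z=-\frac{2\alpha m_e}3\int_0^1\frac{v^2(3-v^2)\,\mathrm dv}{(1-v^2)^{3/2}}=\frac{\pi\alpha\,m_e}2 .$$

This value agrees with the term $3r\mathcal L\to3\pi^2r/4$ of eq. (30). The part proportional to $\mathcal B$ cancels between the direct and crossed boxes. What remains is

$$
\delta_{\rm box}\Big|_{\text{linear in }m_e}=\mp\frac{\alpha^2}2\,\frac{m_em_\mu\,t^2}{\mathcal B}\Big(\frac1S-\frac1U\Big),\tag{31}
$$

with the upper sign for $\mu^-e^-$. A leading-power treatment of the electron mass therefore misses, in these diagrams, a term of first order in $m_e$.

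## 6 Conclusion

We have evaluated the box-like NNLO leptonic corrections to $\mu^\pm e^-\to\mu^\pm e^-$ in closed form, with exact dependence on three independent masses. Together with the known vertex and factorisable contributions, this makes the whole virtual NNLO leptonic correction analytic, with no expansion in any mass. The result rests on eq. (20), which separates the two lepton lines for any vacuum polarisation function. The same formula shows that chains of electron and muon loops in one photon are polylogarithmic to all orders.

The method does not cover the photonic double boxes or the three-loop boxes with a loop in each photon. Nor does it give closed forms for chains that mix a $\tau$ loop with a lighter one. All checks reported here are analytic; a numerical comparison with existing Monte Carlo codes remains to be done.
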